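# Infinitely many stability islands in the four hill potential at low energies

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical surveys of the four hill potential have found no stable bounded motion. We prove that such motion exists at an open and dense set of sufficiently low energies. For a residual set of these energies the trapped set contains infinitely many separate stability islands. As the energy tends to zero, the islands become dense in an explicit region of a rescaled surface of section, and outside this region all orbits escape. We also show that the number of stable orbits of the simplest type, averaged over the energy, tends to infinity. No computer assistance is used.

## 1 Introduction

A basic question about an open Hamiltonian system is whether its trapped orbits fill a positive volume. A single stability island is enough for this, but an island may be far smaller than the mesh of any grid of initial conditions.

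The four hill potential is a standard model of chaotic scattering [1]. Zotos [2] classified dense grids of its orbits at energies up to that of the hilltops. He found only escaping orbits and isolated unstable periodic orbits, and inferred that there is no sign of islands. The survey was continued in [3], and the model serves as the hyperbolic example in [4].

Near the origin the potential reduces to $x^2y^2$, for which Dahlqvist and Russberg found a small island numerically [5]. A recent search found no others apart from its symmetric images and bifurcations [6]. This island suggests that the four hill potential has a stable family at low energies, but we know of no proof. The computer-assisted proofs of [7] concern a different quartic potential.

Here we show that islands exist and are abundant. At a generic low energy there are infinitely many, and they are asymptotically dense in the trapped set (Theorem 1). The mean number of stable orbits that cross the $y$-axis only twice per period diverges as the energy tends to zero (Theorem 2).

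The model for Theorem 1 is Duarte's theorem on the standard map [8]. Related results, on Newhouse domains created near tangencies, are in [9,10]. Adiabatic motion in the channels of $x^2y^2$ was studied in [11]. Stable orbits produced by jumps of an adiabatic invariant appear in [12,13], and De Simoi [14] obtained islands from the symmetry lines of a strongly twisting map. Duarte's argument uses thick Cantor sets. We replace thickness by a feedback rule that controls the relative scale of two families of curves, in the spirit of the recurrent sets of Moreira and Yoccoz [15].

Section 2 describes the system, and Section 3 develops the asymptotic methods. The theorems are stated and proved in Section 4 and discussed in Section 5.

## 2 Properties of the Hamiltonian system

The potential and the energy are
$$V=x^2y^2e^{-(x^2+y^2)},\qquad E=\tfrac12(\dot x^2+\dot y^2)+V .$$
The system is invariant under $x\mapsto-x$ and under reversal of the velocities. An orbit that comes to rest twice is therefore periodic. Since $\ddot x=2xy^2(x^2-1)e^{-(x^2+y^2)}$, an orbit that reaches $x=1$ with $\dot x>0$ escapes [3].

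On the section $\Sigma=\{x=0,\ \dot x>0\}$ of the energy level we use the coordinates
$$z_1=\sqrt{2/\pi}\;\Gamma(\tfrac34)\,E^{-3/8}y,\qquad z_2=\tfrac{2}{\sqrt\pi}\,\Gamma(\tfrac54)\,E^{-5/8}\dot y .$$
We define
$$I^\pm(z)=\tfrac12\big(z_1^2+z_2^2\pm\sqrt2\,z_1z_2\big),\qquad I_c=\tfrac12\sqrt e,\qquad K_0=\{I^+\ge I_c,\ I^-\ge I_c\}.$$
Thus $K_0$ is the exterior of two ellipses. The *trapped set* $K_E\subset\Sigma$ consists of the points whose orbits are bounded in both directions of time.

A periodic orbit is *KAM stable* if it is elliptic, has no resonance of order at most four, and has a nonzero first Birkhoff coefficient. This property persists under small changes of $E$. It holds for a return map whenever it holds for an iterate. By Moser's twist theorem [16], such an orbit is enclosed by invariant tori arbitrarily close to it, so all nearby orbits of the same energy are trapped. An *island* is a connected component of $K_E$ that contains a point of a KAM stable orbit. Every island has interior points.

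Let $\omega(x)=xe^{-x^2/2}$. This function increases on $[0,1]$ from $0$ to $1/(2I_c)$. Denote its inverse by $\xi$, and for $I>I_c$ put
$$\Phi(I)=-\frac{d}{dI}\int_0^1\xi\Big(\frac{1-p^2}{2I}\Big)\,dp,\qquad h(I)=-\frac{I\Phi'(I)}{\Phi(I)} .$$

**Lemma 1.** *We have $\Phi'<0$. The functions $h$ and $I^3|\Phi'|$ are strictly decreasing, and the second has a positive limit at infinity. Moreover $|\Phi'(I)|\to\infty$ as $I\downarrow I_c$.*

*Proof.* The solution of $Te^{-T}=t$ is $T(t)=\sum_{k\ge1}k^{k-1}t^k/k!$, and $\xi(r)=re^{T(r^2)/2}$. Hence $\Phi=\sum_{k\ge1}\Phi_kI^{-2k}$ with all $\Phi_k>0$. In particular $\ln\Phi$ is strictly convex in $\ln I$, and $h\ge2$. This gives all the claims except the last.

For the last, write $\Phi=I^{-1}\int_0^1r\xi'(r)\,dp$ with $r=(1-p^2)/(2I)$. The maximum of $\omega$ is nondegenerate, so at $I=I_c$ the integrand is of order $1/p$ near $p=0$. By monotone convergence $\Phi\to\infty$, and $I|\Phi'|\ge2\Phi$. ∎

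## 3 Analytical methods

Throughout,
$$\varepsilon=\sqrt E,\qquad \Lambda=3+2\sqrt2,\qquad \Omega(I)=\Phi(I)/\varepsilon-\pi/4,$$
and $o(1)$ refers to $\varepsilon\to0$. We fix a compact interval $\mathcal J\subset(I_c,\infty)$. Constants may depend on it.

### 3.1 One excursion into a channel

**Lemma 2.** *For small $\varepsilon$ there is a section $\Pi$ in $0<x<1$, with canonical coordinates $(\theta \bmod 2\pi,I)$ depending smoothly on $\varepsilon$, on which velocity reversal acts as $\theta\mapsto-\theta$. The orbit of each $z$ with $I^+(z)\in\mathcal J$ reaches $\Pi$ before returning to $x=0$, at a point $(\theta,I)$. The map*
$$N_\varepsilon(z)=(\varphi,I)=(\theta-\Omega(I),\,I)$$
*converges, in $C^2$ with respect to $(z,\ln\varepsilon)$, to the map given by*
$$\sqrt{2I}\,e^{i\varphi}=z_1e^{i\pi/8}+z_2e^{-i\pi/8}.\tag{1}$$

*Proof. Step 1: reduction.* Multiply time by $\sqrt2$, write $y=\varepsilon Y$, and let $\varepsilon p_1,\varepsilon P$ be the new velocities. The energy relation becomes
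$$p_1^2+P^2+\omega^2Y^2e^{-\varepsilon^2Y^2}=1 .$$
For $x>0$ set
$$Y=\sqrt{2I/\omega}\,\cos\theta,\quad P=-\sqrt{2I\omega}\,\sin\theta,\quad p=p_1+\varepsilon\frac{\omega'}{2\omega}I\sin2\theta .$$
Then $P\,dY+\varepsilon^{-1}p_1dx$ equals $I\,d\theta-\varepsilon^{-1}x\,dp$ up to an exact form.

Put $q=1-p^2$, $\mu=\varepsilon/q^2$ and $x=qX$. After division by $q$, the energy relation reads
$$2IXe^{-q^2X^2/2}=1+\mu\,pI\,\frac{1-q^2X^2}{X}\sin2\theta+O(\mu^2).$$
All terms are smooth in $(X,p,\mu,\theta,I)$, including at $p=\pm1$. The $X$-derivative of the left side is $2I\omega'(x)>0$. For small $\mu$ the implicit function theorem therefore gives a smooth solution
$$X=X_0(p,I)+\mu X_1(p,I)\sin2\theta+O(\mu^2),\qquad qX_0=\xi(q/2I).$$
Here $\partial_IX_0\ne0$ for all $p\in[-1,1]$. With $p$ as time, $(\theta,I)$ evolves under the Hamiltonian $x/\varepsilon=X/(q\mu)$.

*Step 2: averaging.* A generating function $\tilde I\theta+\mu^jF_j(p,\theta,\tilde I)$ adds to the Hamiltonian the term
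$$\frac{d}{dp}(\mu^jF_j)=\frac{\mu^{j+1}}{q\mu}\big(q\,\partial_pF_j+4jpF_j\big).$$
At order $\mu^j$ it changes $X$ by $\partial_IX_0\,\partial_\theta F_j$. For $j=1,\dots,5$ in turn, choose $F_j$ with zero mean so as to remove the $\theta$-dependence at that order. The Hamiltonian becomes
$$\frac1{q\mu}\Big[X_0(p,\tilde I)+\mu^2Z(p,\mu,\tilde I)+\mu^6R(p,\mu,\tilde\theta,\tilde I)\Big],$$
with $Z$ and $R$ smooth. The variables have moved by $O(\mu)$. Comparing the old and new Hamiltonians gives
$$x=q\big[X_0(p,\tilde I)+O(\mu^2)\big].\tag{2}$$

The function $X$ is even under $(p,\theta)\mapsto(-p,-\theta)$, so each $F_j$ is odd and the transformations commute with reversal. We take $\Pi=\{p=0\}$, with coordinates $(\tilde\theta,\tilde I)$.

*Step 3: the channel.* Fix a large $L$, and define $p_L>0$ by $q=L\sqrt\varepsilon$, that is, $\mu=L^{-2}$. Set
$$\Theta(p,\tilde I)=\int_{p_L}^p\frac{\partial_I(X_0+\mu^2Z)}{q\mu}\,dp,\qquad \psi=\tilde\theta-\Theta .$$
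For $0\le p\le p_L$, the derivatives of $\Theta$ in $(\tilde I,\ln\varepsilon)$ are $O(1/\mu)$.

In the variables $(\psi,\tilde I)$ the Hamiltonian is $\mu^5R(p,\mu,\psi+\Theta,\tilde I)/q$. Its derivatives up to order four in $(\psi,\tilde I,\ln\varepsilon)$ are therefore $O(\mu/q)$. Also
$$\int_0^{p_L}\mu^kq^{-1}dp=O(L^{-2k})\qquad(k\ge1).$$
Hence the flow from $p_L$ to $0$ is bounded in $C^3$ with respect to $(\psi,\tilde I,\ln\varepsilon)$. The dependence of $p_L$ on $\varepsilon$ contributes bounded terms, because $(\varepsilon\partial_\varepsilon)^jp_L=O(q)$. The flow changes $\psi$ by $O(L^{-2})$ and $\tilde I$ by $O(L^{-10})$.

Finally,
$$\Theta(0,\tilde I)-\frac{\Phi(\tilde I)}{\varepsilon}=\frac1\varepsilon\int_{p_L}^1\partial_I\,\xi\Big(\frac q{2\tilde I}\Big)dp-\int_0^{p_L}\frac\mu q\,\partial_IZ\,dp=-\frac{L^2}{8\tilde I^2}+O(L^{-2})+o(1).\tag{3}$$
For fixed $L$, both integral terms are bounded in $C^3$.

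*Step 4: the centre.* Put $x=\varepsilon^{1/2}s$, $Y=\varepsilon^{-1/4}\eta$ and $P=\varepsilon^{1/4}\zeta$, and use $s$ as time. For bounded $s$ the equations are smooth in $\sqrt\varepsilon$. At $\varepsilon=0$ they reduce to $\eta'=\zeta$, $\zeta'=-s^2\eta$. The solution with initial point $z$ is
$$\eta=\tfrac12\sqrt{\pi s}\,\big[z_1J_{-1/4}(s^2/2)+z_2J_{1/4}(s^2/2)\big].$$
The standard asymptotics of Bessel functions give
$$\sqrt{2I}\,e^{i(\theta-s^2/2)}\to z_1e^{-i\pi/8}+z_2e^{-3i\pi/8}\qquad(s\to\infty).\tag{4}$$

At $\varepsilon=0$ we have $q/\sqrt\varepsilon=\zeta^2+s^2\eta^2+\eta\zeta/s$, whose $s$-derivative is $2I+O(s^{-2})$. For large $L$ the orbit thus crosses $p=p_L$ transversally, at a point that is smooth in $(z,\sqrt\varepsilon)$. Together with Step 3, this shows that $N_\varepsilon$ is bounded in $C^3$.

At that crossing, (2) gives $s^2/2=L^2/(8\tilde I^2)+O(L^{-2})+o(1)$. By (3),
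$$\varphi=(\theta-s^2/2)\big|_{p=p_L}+\pi/4+O(L^{-2})+o(1).$$
The map $N_\varepsilon$ does not depend on $L$. Letting $\varepsilon\to0$ and then $L\to\infty$, we obtain from (4) uniform convergence to (1). Interpolation with the $C^3$ bound gives convergence in $C^2$. ∎

**Lemma 3.** *For small $\varepsilon$, all orbits that start in a given compact subset of $\{I^+<I_c\}$ escape.*

*Proof.* Use $I=(P^2+\omega^2Y^2)/(2\omega)$, and take $x$ as time on $[L\sqrt\varepsilon,1]$. By Step 4, the initial value of $I$ is close to $I^+(z)$ if $L$ is large and $\varepsilon$ is small. As long as $I$ is bounded and $p_1$ is bounded away from zero, direct differentiation gives
$$\frac d{dx}\Big(I+\frac{\varepsilon p_1\omega'}{2\omega^2}YP\Big)=O(\varepsilon/x^3).$$
So $I$ changes by $O(L^{-2})$. Since $p_1^2\ge1-I/I_c$, both conditions persist up to $x=1$, and the orbit escapes. ∎

Reflect each crossing of the $y$-axis, if necessary, so that $\dot x>0$. We call $N_\varepsilon(z_1,z_2)$ its *forward data* and $N_\varepsilon(z_1,-z_2)$ its *backward data*. Let $S:(\varphi,I)\mapsto(\varphi',I')$ be the involution that exchanges them. By (1), $S$ converges in $C^2$, with respect to $(\varphi,I,\ln\varepsilon)$, to a map satisfying
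$$I'=I\,(3-2\sqrt2\cos2\varphi),\qquad\tan\varphi'=\Lambda^{-1}\cot\varphi .\tag{5}$$
This limit preserves the first quadrant and sends $(0,I)$ to $(\pi/2,I/\Lambda)$.

Reversibility gives two exact rules for a crossing with forward data $(\varphi,I)$:

- The next crossing has backward data $(-\varphi-2\Omega(I),I)$.
- The orbit comes to rest on $\Pi$ if and only if $\varphi+\Omega(I)\in\pi\mathbb Z$.

### 3.2 Many excursions

Fix $\kappa\in(4,\Lambda)$. Call a pair $(I,I')\in\mathcal J^2$ *allowed* if $\kappa^{-1}\le I'/I\le\kappa$. The pairs used below stay a fixed distance inside this set, so displacements of size $o(1)$ are harmless.

By (5), for each allowed pair and each open quadrant there is exactly one crossing with backward data $(A,I)$, where $A$ lies in that quadrant, and forward data $(B,I')$. We take $A(I,I')$ and $B(I,I')$ in $(0,2\pi)$. They are bounded in $C^2$ with respect to $(I,I',\ln\varepsilon)$, and
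$$|\partial_{I'}A|\to\frac1{2\gamma},\qquad\gamma(I,I')=\sqrt{6II'-I^2-I'^2}.$$
In the first quadrant, $A$ tends to $A_0=\frac12\arccos\frac{3-I'/I}{2\sqrt2}$.

A *word* $w$ of length $k$ consists of $k$ quadrants and $k$ integers $n_j$, whose *levels* $\Omega^{-1}(\pi n_j)$ form consecutive allowed pairs. Let $|\varphi|\le3\pi$, and let $a$ form an allowed pair with the last level. We define $u_w(\varphi,a)$ and $\beta_w(\varphi,a)$ so that a crossing with forward data $(\varphi,u_w)$ is followed, $k$ crossings later, by one with forward data $(\beta_w,a)$.

For the empty word, $u=a$ and $\beta=\varphi$. To append an integer $n$ and a quadrant, solve
$$2\Omega(I)+\beta_w(\varphi,I)+A(I,a)=2\pi n\tag{6}$$
for $I=I(\varphi,a)$, and put
$$u_{wn}=u_w(\varphi,I),\qquad\beta_{wn}=B(I,a).$$

A word can be terminated in two ways:

- Replace $A$ by $\beta_w$ in (6). The resulting graph $v(\varphi)=u_w(\varphi,I(\varphi))$ is a *brake curve*. Its orbits come to rest.
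- Replace $A$ by $0$, with the level of $n$ near $3I_c$. This gives an *exit curve*. The last crossing has backward phase $0$, so $I^+$ is close to $3I_c/\Lambda<I_c$ there. Its orbits escape by Lemma 3.

**Lemma 4.** *There is a constant $C$ such that, with $\rho=C\varepsilon$, the following hold uniformly over all words. Here $u=u_w$, and $k$ is the length of $w$.*

1. *$u_\varphi,u_{\varphi\varphi}=O(\varepsilon)$ and $0<|u_a|\le\rho^k$.*
2. *The first derivatives of $\beta_w$ and $\ln|u_a|$ in $(\varphi,a)$ are bounded.*
3. *Equation (6) has a unique solution. It lies within $O(\varepsilon)$ of the level of $n$, and $|I_a|=\varepsilon(1+o(1))/\big(4\gamma(I,a)|\Phi'(I)|\big)$.*
4. *Brake and exit curves satisfy $v_\varphi,v_{\varphi\varphi}=O(\varepsilon)$ and $\varepsilon v_\varepsilon=-v/h(v)+O(\varepsilon)$. Their slope differs by $O(\rho^k)$ from that of the curve $u_w(\cdot,a)$ through the same point.*

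*Proof.* Assume inductively that $\beta,\beta_a,\beta_{aa},\varepsilon\beta_\varepsilon$ are bounded by a constant $C_0$, and that $|\beta_\varphi|,|\beta_{\varphi\varphi}|,|\beta_{\varphi a}|\le\rho^k$.

The $I$-derivative of the left side of (6) is $d=2\Phi'(I)/\varepsilon+O(1)$. This gives existence and uniqueness, together with
$$I_a=-\partial_{I'}A/d,\qquad I_\varphi=-\beta_\varphi/d,\qquad\varepsilon I_\varepsilon=\Phi(I)/\Phi'(I)+O(\varepsilon).$$
In particular (3) of the lemma holds. The total derivatives of $d$ are $d_a=O(1)$ and $d_\varphi=O(\rho^k)$. Consequently
$$I_a,\ I_{aa}=O(\varepsilon),\qquad\partial_a\ln|I_a|=O(1),\qquad I_\varphi,\ I_{\varphi\varphi},\ I_{\varphi a},\ \partial_\varphi\ln|I_a|=O(\varepsilon\rho^k).$$
Once $\varepsilon$ is small, the constants in this last line and the bound on $\varepsilon I_\varepsilon$ do not depend on $C_0$ or $C$. Since $\beta_{wn}=B(I,a)$, the induction closes for large $C_0$ and $C$.

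Next, $\partial_au_{wn}=u_aI_a$, so $0<|u_a|\le\rho^k$. The function $\ell=\ln|u_a|$ obeys $\ell_{wn}=\ell_w(\varphi,I)+\ln|I_a|$. Hence $\ell_a$ stays bounded, and each step changes $\ell_\varphi$ by $O(\varepsilon\rho^k)$. It follows that $u_{aa},u_{a\varphi}=O(\rho^k)$.

By the chain rule, each step changes $u_\varphi$ and $u_{\varphi\varphi}$ by $O(\varepsilon\rho^{2k})$. It changes $\varepsilon u_\varepsilon$ by $u_a\,\varepsilon I_\varepsilon$, which is $-u/h(u)+O(\varepsilon)$ at the first step and $O(\rho^k)$ afterwards. Summing the geometric series gives the remaining bounds. The two terminations are steps of the same form, and the difference of slopes is $u_aI_\varphi$. ∎

### 3.3 Tangencies and the birth of stable orbits

Let $u$ and $\tilde u$ be two of these curves, with $\tilde u=b+o(1)$ and $u=\Lambda b+o(1)$. For $|\varphi|\le\pi/8$, put $(\varphi',I')=S(\varphi,u(\varphi))$ and
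$$D(\varphi)=I'-\tilde u(\varphi'),\qquad\Delta(u,\tilde u)=\min D .$$
By (5) and Lemma 4,
$$D_\varphi(0)=o(1),\qquad D_{\varphi\varphi}=8\sqrt2\,\Lambda b\cos2\varphi+o(1).$$
So the minimum is nondegenerate. It is attained in $|\varphi|\le\varphi_0(\varepsilon)$, where $\varphi_0\to0$ does not depend on the words.

For two brake curves, each zero of $D$ is a periodic orbit, and
$$\varepsilon\,\partial_\varepsilon\Delta=\nu(b)+o(1),\qquad\nu(b)=\frac b{h(b)}-\frac b{h(\Lambda b)}\ne0 .\tag{7}$$
The inequality follows from Lemma 1.

Let $G:(\theta,I)\mapsto(\theta',I')$ be the flow map between the sections at the two rest points of such an orbit. Measure the coordinates from those points, and write
$$DG=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix},\qquad\mathcal R(\theta,I)=(-\theta,I).$$
The return map is $\mathcal P=\mathcal RG^{-1}\mathcal RG$, and
$$\operatorname{tr}D\mathcal P=2+4\,\mathsf{bc}.\tag{8}$$

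The next lemma is the usual saddle-centre bifurcation (compare [17]). We include the verification of the twist.

**Lemma 5.** *Suppose that two brake curves have $\Delta=0$ at $\varepsilon=\varepsilon_1$, and that $\mathsf c\ne0$ there. Then for all $\varepsilon$ in a one-sided neighbourhood of $\varepsilon_1$, one of the two zeros of $D$ is KAM stable.*

*Proof.* On $\theta=0$, the functions $\theta'$ and $D$ differ by a nonvanishing smooth factor. Hence
$$\theta'=\mathsf a\theta+\mathsf mI^2+\mathsf n(\varepsilon-\varepsilon_1)+\dots,\qquad I'=\mathsf c\theta+\mathsf dI+\dots,$$
with $\mathsf{mn}\ne0$ and $\mathsf{ad}=1$.

Set $I=t^2X$, $\theta=t^3Y$ and $\varepsilon-\varepsilon_1=\pm t^4$, with the sign chosen so that $\mathsf mX^2\pm\mathsf n$ has real roots. The identity $G\mathcal R\mathcal P=\mathcal RG$ gives
$$\mathcal P(X,Y)=(X,Y)+2t\Big(\frac{\mathsf c}{\mathsf d}Y,\ \frac{\mathsf mX^2\pm\mathsf n}{\mathsf a}\Big)+O(t^2),$$
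smoothly in $(X,Y,t)$. The limiting vector field has a saddle and a centre. Each continues uniquely to a fixed point, and these fixed points are the two zeros of $D$.

Near the centre the field has the form $\ddot X+\omega_0^2X+\alpha_0X^2=0$ with $\alpha_0\ne0$. At amplitude $r$ its frequency is $\omega_0-5\alpha_0^2r^2/(12\omega_0^3)+\dots$ [18, §28]. So for a small fixed $T$, the centre is a KAM stable point of the time-$T$ map. The iterates $\mathcal P^{\lfloor T/t\rfloor}$ converge to that map in $C^3$ as $t\to0$, which proves the claim. ∎

## 4 Escape dynamics

### 4.1 Results for generic energies

**Theorem 1.** *There are $E_0>0$ and a residual set $\mathcal G\subset(0,E_0)$ with the following properties.*

*(a) KAM stable orbits exist for an open and dense set of $E\in(0,E_0)$.*

*(b) For every $E\in\mathcal G$, the trapped set $K_E$ contains infinitely many islands.*

*(c) Every open set that meets $K_0$ contains infinitely many islands, for all sufficiently small $E\in\mathcal G$.*

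*(d) Every compact set disjoint from $K_0$ is disjoint from $K_E$ for all sufficiently small $E$.*

The main step is to produce tangencies of arbitrary depth at *every* small energy.

**Lemma 6.** *There is $b_0>I_c$ with the following property, provided $\mathcal J$ contains $[b_0,7I_c]$ in its interior. For every small $\varepsilon$ and every $k\ge1$, there are words $w,\tilde w$ of length $k$ and numbers $a_k,b_k\in[2I_c,4I_c]$ such that*
$$\Delta\big(u_w(\cdot,a_k),\,u_{\tilde w}(\cdot,b_k)\big)=0 .$$
*The first levels of the two words are $\Lambda b_0+o(1)$ and $b_0+o(1)$.*

*Proof. Constants.* We use only the first quadrant. Put $g(I,I')=\gamma(I,I')|\Phi'(I')|$. By Lemma 1, $g(I,I)=2I|\Phi'(I)|$ is strictly decreasing. We can therefore choose a small closed interval $W$ around $3I_c$ such that
$$g(4I_c,4I_c)<g(a,a')<g(2I_c,2I_c)\qquad(a,a'\in W).\tag{9}$$

Let $a\in W\cup[5I_c,7I_c]$, $a'\in W$, $b\in[I_c,4I_c]$ and $b'\in\{2I_c,4I_c\}$. Choose $Q>1$ so that $g(b,b')/g(a,a')$ always lies in $(1/Q,Q)$. Let $\alpha>0$ be a lower bound for the length of the interval $A_0(a,W)$. Neither constant involves $b_0$. By Lemma 1 we can then choose $b_0\in(I_c,1.1\,I_c)$ with
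$$M:=\frac{|\Phi'(b_0)|}{\Lambda|\Phi'(\Lambda b_0)|}\ge\frac{4\pi Q^2}\alpha .$$

*The scale ratio.* For a solution $(w,\tilde w,a,b)$ of $\Delta=0$, define
$$\tau=\frac{|\partial_au_w(0,a)|\;|\Phi'(b)|}{\Lambda\,|\partial_bu_{\tilde w}(\pi/2,b)|\;|\Phi'(a)|}.$$
For empty words, $\Delta=a/\Lambda-b+o(1)$. So there is a solution with $b=b_0$, $a_0=\Lambda b_0+o(1)$ and $\tau_0=M+o(1)$.

*One step.* Suppose that we have a solution with $M/Q^2\le\tau\le MQ^2$, and prescribe $b'\in\{2I_c,4I_c\}$. Append integers $n,\tilde n$ to the two words, with terminal actions $a'\in W$ and $b'$. Let $\hat a,\hat b$ be the corresponding solutions of (6), and put
$$\sigma=2\pi n-2\Omega(a)-\beta_w(0,a),\qquad\tilde\sigma=2\pi\tilde n-2\Omega(b)-\beta_{\tilde w}(\pi/2,b).$$
If $\sigma$ and $\tilde\sigma$ are bounded, then $\hat a-a$ and $\hat b-b$ are $O(\varepsilon)$. For $|\varphi|\le\varphi_0$, equation (6) gives
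$$2\Omega(\hat a)-2\Omega(a)=\sigma-A_0(a,a')+o(1),\qquad2\Omega(\hat b)-2\Omega(b)=\tilde\sigma-A_0(b,b')+o(1).$$

The new function $D$ is the old one with $(a,b)$ replaced by $(\hat a,\hat b)$. On this range, part 2 of Lemma 4 gives
$$\partial_aD=(\Lambda^{-1}+o(1))\,\partial_au_w(0,a),\qquad\partial_bD=-(1+o(1))\,\partial_bu_{\tilde w}(\pi/2,b).$$
We now minimise over $\varphi$ and use that the old minimum is zero. This yields
$$\Delta_{\rm new}=\frac{\varepsilon\,|\partial_bu_{\tilde w}(\pi/2,b)|}{2|\Phi'(b)|}\Big[\pm\tau\big(\sigma-A_0(a,a')\big)\pm\big(\tilde\sigma-A_0(b,b')\big)+o(1)\Big],$$
where the signs do not depend on $n$, $\tilde n$ or $a'$.

Choose $n$ with $|\sigma|\le\pi$. As $a'$ runs over $W$, the first term in the bracket covers an interval of length at least $\tau\alpha\ge4\pi$. The second term can be shifted by any multiple of $2\pi$. So there is an $\tilde n$, with $\tilde\sigma$ bounded, for which the sum of the two terms is at least $\pi$ at one end of $W$ and at most $-\pi$ at the other. Hence $\Delta_{\rm new}=0$ for some $a'\in W$.

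By parts 2 and 3 of Lemma 4, the new scale ratio is
$$\tau'=\tau\,\frac{g(b,b')}{g(a,a')}\,(1+o(1)).\tag{10}$$

*Feedback.* Choose $b_{k+1}=4I_c$ if $\tau_k\ge M$, and $b_{k+1}=2I_c$ otherwise. By (10), each step changes $\tau$ by a factor between $1/Q$ and $Q$.

If $\tau_{k-1}$ and $\tau_k$ are both at least $M$, then $b_k=b_{k+1}=4I_c$, and (9) gives $\tau_{k+1}<\tau_k$. If both are below $M$, then likewise $\tau_{k+1}>\tau_k$. Therefore $M/Q^2\le\tau_k\le MQ^2$ for all $k$. All error terms are uniform in $k$, so the construction never stops. ∎

*Proof of Theorem 1.* Part (d) is Lemma 3, applied in both directions of time.

For the other parts, let $O$ be an open disc that meets $K_0$. We shall find $\varepsilon_O>0$ with the following property:

(∗) For every $m$, the set of $\varepsilon<\varepsilon_O$ for which $O$ contains an island of diameter less than $1/m$ has dense interior in $(0,\varepsilon_O)$.

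Choose $z_*\in O$ in the interior of $K_0$, with $z_1\ne\pm z_2$. The level curves of $I^+$ and $I^-$ are transversal at $z_*$. Enlarge $\mathcal J$ and $\kappa$ so that $(I^-(z_*),I^+(z_*))$ lies inside the allowed set. Fix a finite chain of allowed pairs that starts at $3I_c$, passes through this pair in the quadrant corresponding to $z_*$, and returns to $3I_c$. These choices determine $\varepsilon_O$.

*A tangency of brake curves.* Given $\varepsilon_*<\varepsilon_O$, take the words of Lemma 6 with $k$ large. Continue them with levels within $O(\varepsilon_*)$ of the following values:

- For $\tilde w$: first $b_k$, then $j$ copies of $3I_c$, then the fixed chain, then $j$ more copies of $3I_c$.
- For $w$: first $a_k$, then $l$ copies of $3I_c$.

Terminate both as brake curves. By part 1 of Lemma 4, $\Delta=O(\rho^k)$ at $\varepsilon_*$, uniformly in $j$ and $l$. By (7), $\Delta$ vanishes at some $\varepsilon_1=\varepsilon_*(1+O(\rho^k))$. The levels move by only $O(\rho^k)$ on the way, so they remain allowed.

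*Nondegeneracy.* The condition $\mathsf c\ne0$ says that the two curves of constant terminal action, carried to the point of tangency, are transversal there.

Fix $k$ and $j$. On the side of $\tilde w$, that curve makes a nonzero angle with the brake curve, because on $\Pi$ the two are $I=\text{const}$ and $\theta=\text{const}$. By compactness in $(\varphi',\varepsilon)$, the angle has a positive lower bound independent of $l$. On the side of $w$, the corresponding angle is $O(\rho^{k+l})$ by part 4 of Lemma 4. So $\mathsf c\neq0$ for large $l$.

Lemma 5 now gives an open interval of $\varepsilon$, with endpoint $\varepsilon_1$, on which there is a KAM stable orbit. This orbit, or its mirror image, passes through a point $z=z_*+o(1)$.

*The size of the island.* The forward data of $z$ lie on a curve $u_{w'}(\cdot,a)$, where $w'$ has length at least $j-1$ and $a=3I_c+O(\varepsilon)$. Terminate $w'$ by two exit curves whose terminal actions lie on either side of $a$. Since $\partial_au_{w'}\ne0$, they pass on either side of $z$, and they are within $O(\rho^{j-1})$ of each other.

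The reversed itinerary gives, in the same way, two curves whose orbits escape in the past. In a fixed small disc around $z_*$, these two pairs of curves are $C^1$-close to the transversal level curves of $I^+$ and $I^-$. They therefore bound a quadrilateral of diameter $O(\rho^{j-1})$ that contains $z$ and whose boundary misses $K_E$. The island of $z$ lies inside it. Taking $j$ and $k$ large proves (∗).

*Conclusion.* Property (∗) and the persistence of KAM stable orbits give (a). Every island has positive diameter. Intersecting over $m$, we find that $O$ contains infinitely many islands for a residual set of $E\in(0,\varepsilon_O^2)$.

Now enumerate the discs $O_i$, $i\ge1$, that meet $K_0$ and have rational centre and radius. Let $E_i$ and $\mathcal G_i$ be the corresponding thresholds and residual sets. Then $E_0=E_1$ and
$$\mathcal G=(0,E_0)\cap\bigcap_i\big(\mathcal G_i\cup[E_i,\infty)\big)$$
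satisfy (b) and (c). ∎

### 4.2 Results on average over the energy

A residual set may have measure zero, so we add a statement in terms of measure. Let $\mathcal N(E)$ be the number of KAM stable orbits of energy $E$ that cross the $y$-axis exactly twice per period. This function is lower semicontinuous, and hence measurable.

**Theorem 2.** $\displaystyle\lim_{E\to0}\frac1E\int_0^E\mathcal N(E')\,dE'=\infty$.

*Proof.* Let $a$ range over a compact interval $\mathcal A\subset(\Lambda I_c,\infty)$, and put $b=a/\Lambda$. We use the brake curves of the empty word,
$$\Omega(v)+\varphi=\pi n,\qquad\Omega(\tilde v)+\varphi'=\pi\tilde n,$$
with $v$ near $a$ and $\tilde v$ near $b$. A zero of $D$ is then an orbit with two crossings per period. Different pairs $(n,\tilde n)$ give different orbits. Set
$$\delta_1=\frac1{\Lambda|\Omega'(a)|},\qquad\delta_2=\frac\Lambda{|\Omega'(b)|},\qquad f(a)=\frac{\delta_2}{\delta_1}=\frac{\Lambda^2\Phi'(a)}{\Phi'(a/\Lambda)} .$$
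By Lemma 1, $f<1/\Lambda$, and $f\to1/\Lambda$ as $a\to\infty$.

*Stability intervals.* At a zero of $D$ with $\varphi=o(1)$, we have
$$\theta'=\Omega(I')-\Omega(\tilde v(\varphi'))\quad\text{on }\theta=0 .$$
Differentiating this relation and the definition of $D$, and using (5), we obtain
$$\mathsf b=-(1+o(1))\frac{D_\varphi}{\delta_1\delta_2},\qquad\mathsf c=-\partial_\varphi I'=(1+o(1))(\delta_1+\delta_2)-D_\varphi .$$
In particular $\mathsf c\ne0$ at a tangency, so Lemma 5 applies.

By (8), the zero with $D_\varphi>0$ has trace in $(0,2)$ as long as $D_\varphi\le\delta_2/4$. It is thus elliptic, with no resonance of order at most four. Near the tangency the other zero is hyperbolic. The Birkhoff coefficient of the elliptic orbit is analytic in $E$, and it is nonzero near the tangency by Lemma 5. It therefore vanishes only at isolated energies.

At these zeros, $D_\varphi^2=(16\sqrt2\,a+o(1))|\Delta|$. By (7), each tangency thus contributes KAM stable orbits on a set of $\varepsilon$ of measure at least
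$$(1+o(1))\,\frac{\varepsilon\,\delta_2^2}{256\sqrt2\;a\,|\nu(b)|}.\tag{11}$$

*Counting tangencies.* Consider the map
$$(a,\varepsilon)\mapsto(n,\tilde n)=\frac1{\pi\varepsilon}\big(\Phi(a),\Phi(a/\Lambda)\big).$$
It is injective, because $h$ is strictly monotone. Its Jacobian has modulus $|\nu(b)|/(\pi^2\varepsilon\,\delta_1\delta_2)$.

If $(a,\varepsilon)$ is sent to an integer point, the corresponding curves have $\Delta=o(1)$. By (7), they are then tangent at some parameter $\varepsilon(1+o(1))$.

We sum (11) over the integer points in the image of $\mathcal A\times[\varepsilon_0,2\varepsilon_0]$. This image is a fixed region dilated by $1/\varepsilon_0$, so the sum is a Riemann sum. It gives
$$\liminf_{\varepsilon_0\to0}\frac1{\varepsilon_0}\int_{\varepsilon_0}^{2\varepsilon_0}\mathcal N(\varepsilon^2)\,d\varepsilon\ \ge\ \frac1{256\sqrt2\,\pi^2}\int_{\mathcal A}f(a)\,\frac{da}a .\tag{12}$$
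Since $f\to1/\Lambda$, the right side can be made arbitrarily large by enlarging $\mathcal A$. The substitution $E'=\varepsilon^2$ finishes the proof. ∎

## 5 Discussion

We have analysed the orbits that travel far along one pair of channels of the four hill potential. The main conclusions are:

- Stable bounded motion occurs at an open and dense set of low energies. The absence of islands suggested in [2] therefore does not hold throughout the energy range below the hilltops.
- At a generic low energy there are infinitely many islands, separated from one another by escaping orbits.
- As $E\to0$ through these energies, the islands and the whole trapped set have the same local limit, $z_1^2+z_2^2-\sqrt2\,|z_1z_2|\ge\sqrt e$.
- The mean number of stable orbits with two crossings per period tends to infinity.

These orbits are not continuations of the Dahlqvist–Russberg orbit, which would lie at a distance of order $E^{-1/8}$ from the origin of the $z$-plane. Our proof uses the Gaussian factor in an essential way. For the pure $x^2y^2$ potential the function $h$ is constant, so the rate $\nu$ in (7) vanishes, and we claim nothing about that system.

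The results do not conflict with the computations of [2,3]. The threshold $E_0$ is not explicit, and it may lie below the energies sampled there. The stability intervals (11) have relative width of order $E$, and the constant in (12) is very small. The Lebesgue measure of $\mathcal G$ and the total area of the islands remain undetermined, and our arguments say nothing about energies near the hilltops.
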